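\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Or}{{\rm O}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\U}{{\rm U}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Sy}{{\rm Sp}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\Pin}{{\rm Pin}}
\newcommand{\Hol}{{\rm Hol}}
\newcommand{\Id}{{\rm Id}}
\newenvironment{pf}{{\sc Proof.}}{\hfill$\Box$\smallskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Pin structures and holonomy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the full holonomy groups of compact Ricci--flat manifolds with
irreducible, non--generic restricted holonomy, in every dimension which is not
a multiple of 4 and in every dimension below 16. Two results are needed for
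this. No compact manifold has holonomy $G_2\times\Z_2$, as we show by
comparing the two lifts of this group to $\Pin_7$. On the other hand, the
dihedral groups of order 6 and 8 act freely and isometrically on suitable
compact hyperk\"ahler manifolds. Our method also shows that the fundamental
group of a compact manifold with holonomy $\SU_{4k+1}$, $k\ge1$, has a normal
Sylow 2--subgroup, and is therefore solvable.
\end{abstract}

\section{Introduction}

Berger's list describes only the identity component $\Hol_0(M)$ of the holonomy
group of a Riemannian manifold $M$. The passage to the full group $\Hol(M)$ is
most delicate for the Ricci--flat entries of the list. Let us call a compact
connected Riemannian manifold $M^n$ without boundary {\it special} if
$\Hol_0(M)$ is one of
$$\SU_m\ (n=2m\ge6),\qquad \Sy_m\ (n=4m),\qquad G_2\ (n=7),\qquad \Spin_7\ (n=8).$$
We do not assume that $M$ is orientable. In 1991 McInnes \cite{Mc1} obtained a
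list of candidates for the holonomy groups of such manifolds (see
Theorem~\ref{list}). This paper is about the resulting existence problem:

(Q) Which of these candidates are holonomy groups of special manifolds?

The answer is ``all of them'' for $n=4$, by Hitchin \cite{Hi}, and for $n=6$, by
McInnes \cite{Mc2}, whose quotients of intersections of quadrics also work in
higher dimensions. The connected groups occur by the work of Yau \cite{Y},
Beauville \cite{B} and Joyce \cite{J}. Extensions of $\Sy_m$ by cyclic groups of
order 2, 3 and 4 are realized by the Enriques manifolds of Oguiso--Schr\"oer
\cite{OS} and Boissi\`ere--Nieper-Wi{\ss}kirchen--Sarti \cite{BNS}. As far as we
know, (Q) has remained open already for $n=7$, where the undecided group is
$G_2\times\{\pm\Id\}$, and no non--abelian group has been realized as
$\Hol(M)/\Hol_0(M)$.

Our main tool comes from Moroianu and Semmelmann \cite{MS}. In order to prove the
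converse of a theorem of Wang \cite{W2} on parallel spinors, they build a spin
structure out of the holonomy bundle and a lift of $\Hol(M)$ to $\Spin_n$. Its
parallel spinors can then be read off from the lift. We use this construction
to prove that certain manifolds do not exist. On a special manifold every
harmonic spinor is parallel, so a lift determines the kernel of a Dirac operator
completely, and this kernel may be one which index theory forbids.

This is what happens for $G_2\times\Z_2$. The group has two lifts to $\Pin_7$, the
Dirac operator goes from one of the two spinor bundles to the other, and only
one of them has a parallel section. Hence the group does not occur
(Theorem~\ref{g2}). In the opposite direction, we realize the extensions of
$\Sy_m$ by the dihedral groups of order 6 and 8, in all dimensions in which
they appear as candidates (Theorem~\ref{dih}). Together these results answer
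(Q) whenever $n<16$ or $4\nmid n$ (Theorem~\ref{main}). For $n=4m\ge16$ our
answer is partial, and the groups which we leave undecided are listed in the
same theorem.

The method applies to a second question as well. Serre \cite{S} proved that
every finite group is the fundamental group of a projective manifold, and one
may ask:

(Q') Which finite groups are fundamental groups of compact manifolds with
holonomy $\SU_m$?

For even $m$ only the trivial group occurs, because $\chi({\cal O})=2$. For odd
$m$ one has $\chi({\cal O})=0$, and this argument gives nothing. We show that for
$m\equiv1\pmod4$ the group must have a normal Sylow 2--subgroup
(Theorem~\ref{solv}). We know of no earlier restriction of this kind for odd
$m$.

\section{Preliminaries}

Let $M^n$ be special and put $H_0=\Hol_0(M)$. Then $M$ is Ricci--flat and its
universal cover $X$ is irreducible. By the Cheeger--Gromoll theorem $X$ is
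compact (see \cite{Be}, Chapters 6 and 10). Thus $M=X/G$, where the finite group
$G=\pi_1(M)$ acts freely by isometries.

Let $N(H_0)$ be the normalizer of $H_0$ in $\Or_n$. In the four cases it is
(cf.\ \cite{Mc1}, \cite{W2})
$$\U_m\rtimes\Z_2,\qquad \Sy_m\cdot\Sy_1,\qquad G_2\times\Z_2,\qquad \Spin_7,$$
where the first $\Z_2$ is generated by complex conjugation and the second by
$-\Id$. For $H_0=\SU_m$ the quotient $N(H_0)/H_0$ is the group $\Or_2$, acting on
the real and imaginary parts of the complex volume form. For $H_0=\Sy_m$ it is
$\SO_3$, acting on the three K\"ahler forms.

\begin{lem}\label{quot}
There is a homomorphism $h:G\to N(H_0)/H_0$ such that $\Hol(M)$ is the inverse
image of $h(G)$ in $N(H_0)$. For $H_0=\SU_m$ or $\Sy_m$ it is given by the action
of $G$ on the parallel forms just mentioned.
\end{lem}

\begin{pf}
Let $P_0$ be the holonomy bundle of $X$ through an orthonormal frame $u$. An
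isometry $\gamma$ maps $P_0$ onto another holonomy bundle $P_0a$, $a\in\Or_n$,
whose structure group is again $H_0$. So $a\in N(H_0)$, and $h(\gamma):=aH_0$
defines a homomorphism. It describes the action on parallel tensors, since these
have constant components along $P_0$. Finally, lifting loops from $M$ to $X$
shows that $b\in\Hol(M)$ if and only if $ub\in\gamma P_0$ for some $\gamma\in G$,
that is, $b\in h(\gamma)$.
\end{pf}

Our conventions for spinors are those of \cite{LM}. The Clifford algebra
${\rm Cl}_n$ is generated by $\R^n$ with $v\cdot v=-|v|^2$, the group $\Pin_n$ is
generated by the unit vectors, and $\Sigma_n$ is an irreducible complex
${\rm Cl}_n$--module. The double covering $\pi:\Pin_n\to\Or_n$ satisfies
\begin{equation}\label{adj}
a\cdot v\cdot a^{-1}=\det(\pi(a))\,\pi(a)v,\qquad a\in\Pin_n,\ v\in\R^n.
\end{equation}
Being simply connected, $H_0$ lifts uniquely to $\Spin_n$. We need its fixed
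spinors in two cases (\cite{W1}). The fixed space of $G_2$ in $\Sigma_7$ is a
line. For odd $m$, the fixed space of $\SU_m$ in each half--spin module
$\Sigma_{2m}^\pm$ is a line.

We shall use three facts from index theory. All manifolds in the statement are
compact and without boundary.

\begin{thm}\label{ind}
{\rm(a) (\cite{AB})} If $\gamma$ is an automorphism without fixed points of a
complex manifold $X$, then
$\sum_q(-1)^q\,{\rm tr}\,(\gamma^*|H^q(X,{\cal O}))=0$.

{\rm(b) (\cite{AS3}, \S9)} An elliptic differential operator between two vector
bundles over a manifold of odd dimension has index zero.

{\rm(c) (\cite{AS5}, \cite{A})} Let $M$ be a spin manifold of dimension $8k+2$.
For a real vector bundle $E$ with metric connection, let $D_E^+$ be the Dirac
operator on positive complex spinors twisted by $E$. Then
$$\alpha(E):=\dim_\C\ker D^+_E\ \bmod 2$$
is independent of the connection, and defines an additive map
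$\alpha:KO(M)\to\Z_2$.
\end{thm}

Orientability plays no role in (b), since the index is doubled by passing to a
double cover.

\section{McInnes' list}

We write $\SU_m^\pm$ for the group of unitary matrices of determinant $\pm1$, and
$\widetilde\Gamma\subset\Sy_1$ for the inverse image of a subgroup
$\Gamma\subset\SO_3$. The following form of McInnes' result is the one we need.
We include the short proof, because a part of it is used again in Section 5.

\begin{thm}\label{list} {\em(cf.\ \cite{Mc1})}
The holonomy group of a special manifold is conjugate in $\Or_n$ to a group in
Table 1. If $H_0$ is $\Sy_m$, or $\SU_m$ with $m$ even, then $h$ is injective.

\begin{center}
{\rm\begin{tabular}{|l|l|l|l|}\hline
$\Hol_0(M)$ & $n$ & $\Hol(M)$ & conditions\\ \hline\hline
$\SU_m$ & $2m$ & $\SU_m$,\quad $\SU_m\rtimes\Z_2$ & $m\ge3$\\ \cline{3-4}
 & & $\SU_m^\pm$,\quad $\SU_m^\pm\rtimes\Z_2$ & $m\ge4$ even\\ \hline
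$\Sy_m$ & $4m$ & $\Sy_m\cdot\widetilde\Gamma$ &
 $\Gamma\subset\SO_3$ finite, of exponent dividing $m+1$\\ \hline
$G_2$ & 7 & $G_2$,\quad $G_2\times\Z_2$ & \\ \hline
$\Spin_7$ & 8 & $\Spin_7$ & \\ \hline
\end{tabular}

\medskip Table 1.}
\end{center}
\end{thm}

\begin{pf}
The last two rows follow from Lemma \ref{quot}. In the other cases we recall
that, by Bochner's argument, the classes in $H^q(X,{\cal O})$ are represented by
parallel $(0,q)$--forms.

Let $H_0=\SU_m$, and let $\gamma\ne1$ be an element of $G$ with
$h(\gamma)\in\SO_2$. Then $\gamma$ is holomorphic and multiplies the complex
volume form by some $\lambda\in\U_1$. Theorem \ref{ind}(a) gives
$1+(-1)^m\bar\lambda=0$. So $h(\gamma)=1$ if $m$ is odd, and $h(\gamma)=-1$ if $m$
is even. The remaining elements of $G$ are mapped to reflections. As all
reflections are conjugate in $\Or_2$, the assertions follow in this case.

Let $H_0=\Sy_m$ and $\gamma\ne1$. The rotation $h(\gamma)$ has an axis, so
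$\gamma$ is holomorphic for one of the parallel complex structures. It
multiplies the corresponding holomorphic symplectic form by
$\lambda=e^{\pm i\theta}$, where $\theta$ is the angle of $h(\gamma)$. Now Theorem
\ref{ind}(a) reads $1+\bar\lambda+\cdots+\bar\lambda^m=0$. Hence $h(\gamma)\ne1$
and $h(\gamma)^{m+1}=1$.
\end{pf}

\section{Obstructions from lifts of the holonomy group}

Let $M$ be special, let $H=\Hol(M)$, and let $P\to M$ be the holonomy bundle,
which is a principal $H$--bundle. By a {\it lift} we mean a Lie group
homomorphism $\phi:H\to\Pin_n$ such that $\pi\circ\phi$ is the inclusion.
Following \cite{MS}, Lemma 4.1, we attach to it the pin structure
$P\times_\phi\Pin_n$, with spinor bundle
$$S_\phi=P\times_\phi\Sigma_n.$$
The Levi--Civita connection restricts to $P$ and induces a connection $\nabla$ on
$S_\phi$. Since $P$ is the holonomy bundle, the parallel sections of $S_\phi$
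correspond to the elements of the fixed space $\Sigma_n^{\phi(H)}$.

Together with $\phi$, the map $\phi'(a):=\det(a)\phi(a)$ is a lift. It differs
from $\phi$ exactly when $M$ is not orientable.

\begin{lem}\label{dirac}
The Dirac operator is an elliptic operator
$D_\phi:C^\infty(S_\phi)\to C^\infty(S_{\phi'})$ with formal adjoint $D_{\phi'}$.
Its kernel consists of the parallel sections, so that
$${\rm index}\,D_\phi=\dim\Sigma_n^{\phi(H)}-\dim\Sigma_n^{\phi'(H)}.$$
The kernel also consists of the parallel sections after twisting by a flat
bundle with a parallel metric.
\end{lem}

\begin{pf}
For $a\in H$, $v\in\R^n$ and $\xi\in\Sigma_n$, equation (\ref{adj}) gives
$$\phi'(a)(v\cdot\xi)=(av)\cdot\phi(a)\xi .$$
Clifford multiplication therefore defines a parallel bundle map
$TM\otimes S_\phi\to S_{\phi'}$, and $D_\phi$ is its composition with $\nabla$.
Over a simply connected open set, $P$ and its connection reduce to $H_0$, where
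$\phi$ and $\phi'$ agree. There both $D_\phi$ and $D_{\phi'}$ become the usual
Dirac operator. This proves ellipticity, the statement about the adjoint, and
the Lichnerowicz formula
$$D_{\phi'}D_\phi=\nabla^*\nabla+\tfrac14\,{\rm scal}=\nabla^*\nabla .$$
A flat twist does not change this formula. Integration against the Riemannian
density shows that the kernel consists of the parallel sections.
\end{pf}

We can now remove one group from Table 1.

\begin{thm}\label{g2}
No compact Riemannian 7--manifold has holonomy group $G_2\times\Z_2$.
Equivalently, a compact manifold with restricted holonomy $G_2$ is orientable and
has full holonomy $G_2$.
\end{thm}

\begin{pf}
The element $\omega=e_1\cdots e_7\in\Pin_7$ is central in ${\rm Cl}_7$, and
satisfies $\omega^2=1$ and $\pi(\omega)=-\Id$. Of the two irreducible modules, we
take for $\Sigma_7$ the one on which $\omega$ acts as the identity.

Suppose that $H=G_2\times\{\pm\Id\}$. The lift of $G_2$ extends to a lift $\phi$
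of $H$ with $\phi(-\Id)=\omega$, and then $\phi'(-\Id)=-\omega$. The fixed space of
$\phi(H)$ is that of $G_2$, which is a line. The fixed space of $\phi'(H)$ is
zero, because $-\omega$ acts as $-1$. By Lemma \ref{dirac}, $D_\phi$ has index 1.
This contradicts Theorem \ref{ind}(b).
\end{pf}

In particular, every orientation--reversing isometric involution of a compact
manifold with holonomy $G_2$ has a fixed point. (A general index formula for
orientation--reversing involutions in odd dimensions is due to Freed \cite{F}.)

We turn to (Q'). Here the lift is unique, and we vary the flat twisting bundle
instead. From now on ${\bf D}_d$ denotes the dihedral group of order $2d$.

\begin{prop}\label{nodih}
Let $M$ be compact with holonomy $\SU_m$, where $m\ge5$ and $m\equiv1\pmod4$. Then
$\pi_1(M)$ has no quotient ${\bf D}_p$ with $p$ an odd prime.
\end{prop}

\begin{pf}
We equip $M$ with the spin structure given by the lift of $\SU_m$. Its dimension
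is $2m\equiv2\pmod8$, so the map $\alpha$ of Theorem \ref{ind}(c) is defined.

Let $V$ be a real representation of $G=\pi_1(M)$ and $E_V=X\times_GV$. Since $M$
and $X$ have the same holonomy group, the positive parallel spinors form a
complex line on each of them. So $G$ acts trivially on this line on $X$. The
parallel sections of $S_\phi^+\otimes E_V$ are the $G$--invariant elements of the
tensor product of this line with $V$. Lemma \ref{dirac} thus gives
\begin{equation}\label{alpha}
\alpha(E_V)\equiv\dim_\R V^G\pmod2 .
\end{equation}

Assume now that $G$ maps onto ${\bf D}_p$, viewed as the symmetry group of a regular
$p$--gon. Let $\rho$ be the representation on the plane, $\varepsilon=\det\rho$,
and let $y$ be the real permutation representation on the $p$ vertices. Put
$$x=1+\varepsilon-\rho\ \in RO({\bf D}_p).$$
The character of $x$ vanishes on the identity and on the reflections, and the
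character of $y$ vanishes on the non--trivial rotations. Hence $xy=0$.

We use the same letters for the images of $x$ and $y$ under the ring
homomorphism $RO({\bf D}_p)\to KO(M)$, $V\mapsto E_V$. The element $\nu=y-p$ has
virtual rank zero, so it is nilpotent in $KO(M)$. From $px=-\nu x$ we obtain
$p^jx=(-\nu)^jx=0$ for large $j$. As $p$ is odd, $\alpha(x)=0$. But $\varepsilon$
and $\rho$ have no non--zero fixed vector, so (\ref{alpha}) gives $\alpha(x)=1$, a
contradiction.
\end{pf}

\begin{thm}\label{solv}
Let $M$ be a compact manifold with holonomy $\SU_{4k+1}$, $k\ge1$. Then $\pi_1(M)$
has a normal Sylow 2--subgroup. Consequently, every special manifold of dimension
$8k+2$ has solvable fundamental group.
\end{thm}

\begin{pf}
Let $O_2(G)$ be the largest normal 2--subgroup of $G=\pi_1(M)$, and put
$\bar G=G/O_2(G)$. Then $O_2(\bar G)=1$. If the Sylow 2--subgroups of $G$ are not
normal, $\bar G$ has even order and contains an involution $t$. By a standard
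consequence of Baer's theorem (\cite{I}, Theorem 2.13), an involution of a finite
group $\bar G$ which lies outside $O_2(\bar G)$ inverts an element $a$ of odd
prime order $p$. Thus $\langle a,t\rangle\simeq{\bf D}_p$. Let $K\subset G$ be the
inverse image of this subgroup. By Lemma \ref{quot} the manifold $X/K$ has
holonomy $\SU_{4k+1}$, and its fundamental group maps onto ${\bf D}_p$. This
contradicts Proposition \ref{nodih}.

So $\bar G$ has odd order, and $G$ is solvable by the Feit--Thompson theorem
\cite{FT}. Finally, Theorem \ref{list} shows that a special manifold of dimension
$8k+2$, or a double cover of it, has holonomy $\SU_{4k+1}$.
\end{pf}

{\bf Remark.} Proposition \ref{nodih} is modelled on Milnor's theorem that
${\bf D}_p$ does not act freely on a sphere \cite{Mi}, and on the
semicharacteristic arguments of Lee \cite{L} and Davis \cite{D}. The use of
nilpotence in $KO$--theory to constrain $\alpha$ goes back to Atiyah \cite{A}. The
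congruence condition on $m$ cannot be dropped: Braun, Candelas and Davies
\cite{BCD} constructed a Calabi--Yau threefold with fundamental group
$\Z_3\rtimes\Z_4$, and this group maps onto ${\bf D}_3$.

\section{Examples and classification}

It remains to realize the other groups. The metrics will come from the following
extension of an argument in \cite{MS}, Section 5.

\begin{lem}\label{yau}
Let $X$ be a compact K\"ahler manifold with $c_1(X)=0$, and let a finite group $G$
act on $X$ by maps which are holomorphic or anti--holomorphic. Then $X$ has a
$G$--invariant Ricci--flat K\"ahler metric.
\end{lem}

\begin{pf}
If $g$ is a K\"ahler metric with K\"ahler form $\Omega$, then $\gamma^*g$ is a
K\"ahler metric with K\"ahler form $\pm\gamma^*\Omega$. The sign is $+$ if $\gamma$
is holomorphic and $-$ otherwise. By averaging we may assume that $g$ is
invariant, so $\pm\gamma^*\Omega=\Omega$. The class $[\Omega]$ contains the K\"ahler
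form of a unique Ricci--flat K\"ahler metric $g_0$ (\cite{Y}). Each $\gamma^*g_0$ is
another one in the same class, so it equals $g_0$.
\end{pf}

{\bf 1. Restricted holonomy $\SU_m$.} These examples are known (cf.\ \cite{Hi},
\cite{Mc2}, \cite{MS}), and we recall them for completeness. Let $m\ge3$. Choose a
real $(m+1)\times(2m+2)$ matrix $(a_{ij})$ with no vanishing maximal minor, whose
first row is positive, and whose second row has $m+1$ positive entries followed
by $m+1$ negative ones. Let $X\subset\C P^{2m+1}$ be given by the equations
$\sum_ja_{ij}z_j^2=0$. Each point of $X$ has at least $m+2$ non--zero coordinates,
so $X$ is a smooth complete intersection. It is simply connected, has trivial
canonical bundle, and has no non--zero holomorphic $q$--forms for $0<q<m$. Its
Ricci--flat K\"ahler metrics therefore have holonomy $\SU_m$ (\cite{B}).

Let $\sigma$ be complex conjugation, and let $\iota$ change the sign of the last
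$m+1$ coordinates. A fixed point of $\iota$ would have at most $m+1$ non--zero
coordinates. A fixed point of $\sigma$ would have real coordinates, which the
first equation excludes. A fixed point of $\sigma\iota$ would have $m+1$ real
coordinates followed by $m+1$ imaginary ones, which the second equation excludes.
So $\langle\sigma,\iota\rangle$ acts freely, and we take an invariant metric from
Lemma \ref{yau}. The quotient by $\sigma$ has holonomy $\SU_m\rtimes\Z_2$. For even
$m$, the proof of Theorem \ref{list} gives $h(\iota)=-1$, so the quotients by
$\iota$ and by $\langle\sigma,\iota\rangle$ have holonomy $\SU_m^\pm$ and
$\SU_m^\pm\rtimes\Z_2$.

{\bf 2. Restricted holonomy $\Sy_m$.} The cyclic groups in the next theorem are
due to \cite{OS} and \cite{BNS}, and the group ${\bf D}_2$ for $m=1$ to \cite{Hi}.
Our construction adds a compatible real structure to the generalized Kummer
examples of \cite{OS} and \cite{BNS}.

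\begin{thm}\label{dih}
Let $\Gamma\subset\SO_3$ be $\Z_d$ or ${\bf D}_d$, with $d\in\{2,3,4\}$. Then
$\Sy_m\cdot\widetilde\Gamma$ is the holonomy group of a compact $4m$--manifold if
and only if the exponent of $\Gamma$ divides $m+1$.
\end{thm}

\begin{pf}
The condition is necessary by Theorem \ref{list}. Conversely, put $\ell=m+1$. We
assume that $d$ divides $\ell$, and in the dihedral case also that $\ell$ is even.
Let $\zeta=e^{2\pi i/d}$, let $\Lambda=\Z[i]$ for $d=2,4$ and $\Lambda=\Z[\zeta]$
for $d=3$, and consider the abelian surface $A=\C/\Z[i]\times\C/\Lambda$. The maps
$$r(x,y)=\Big(x+\frac id,\ \zeta y\Big),\qquad
  s(x,y)=\Big(\bar x+\frac12,\ -\bar y\Big)$$
satisfy $r^d=s^2=1$ and $srs=r^{-1}$. They define an action of ${\bf D}_d$ on $A$.
It is free, because $r^k$ translates $x$ by $ik/d$, while $r^ks$ translates
${\rm Re}\,x$ by $1/2$. We let $G=\langle r\rangle$ in the cyclic case and
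$G=\langle r,s\rangle$ in the dihedral case.

The group $G$ acts on the Hilbert scheme $A^{[\ell]}$ of $\ell$ points, $r$
holomorphically and $s$ anti--holomorphically. Let $f:A^{[\ell]}\to A$ send a
subscheme to the sum of its points, counted with multiplicity. The fibres of $f$
are generalized Kummer varieties of complex dimension $2m$. They are simply
connected, and their Ricci--flat K\"ahler metrics have holonomy $\Sy_m$
(\cite{B}). We take the fibre $X=f^{-1}(c)$ over the point $c=(c_1,c_2)$ given by
$$\begin{array}{c|ccc}
d & 2 & 3 & 4\\ \hline
c_1 & 0 & i/2 & i(\ell+4)/8\\
c_2 & (1+i)/2 & i/\sqrt3 & (1+i)/2
\end{array}$$
In each case we have, in the respective elliptic curves,
$$\bar c_1=c_1,\qquad \zeta c_2=-\bar c_2=c_2\ne0 .$$
Now if $f(Z)=(x,y)$, our assumptions on $\ell$ give $f(rZ)=(x,\zeta y)$, and in the
dihedral case $f(sZ)=(\bar x,-\bar y)$. So $G$ preserves $X$.

We claim that $G$ acts freely on $X$. Suppose that $\gamma\ne1$ fixes $Z\in X$.
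The zero--cycle underlying $Z$ is then a sum of $\langle\gamma\rangle$--orbits in
$A$, and all these orbits are free.

If $\gamma=r^k$, the second coordinates of the points of each orbit add up to
zero, since $\zeta^k\ne1$. This contradicts $c_2\ne0$.

If $\gamma=r^ks$, then $\gamma$ is the involution
$(x,y)\mapsto(\bar x+\frac12+\frac{ik}d,\,-\zeta^k\bar y)$, and the cycle is a sum of
$\ell/2$ orbits. Adding up its points gives
\begin{equation}\label{sum}
{\rm Im}\,c_1\equiv\frac{\ell k}{2d}\pmod\Z,\qquad
c_2\equiv w-\zeta^k\bar w\pmod\Lambda
\end{equation}
for some $w\in\C$. There are three cases.
\begin{itemize}
\item Let $d=2$, or let $d=4$ and $k$ be even. Then $\zeta^k=\pm1$, so
$w-\zeta^k\bar w$ is purely imaginary or real. No such number is congruent to
$(1+i)/2$ modulo $\Z[i]$.
\item Let $d=3$. Then $6$ divides $\ell$, so $\ell k/6$ is an integer, whereas
${\rm Im}\,c_1=1/2$.
\item Let $d=4$ and $k$ be odd. As $4$ divides $\ell$, we have
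$\ell k/8\equiv\ell/8\pmod\Z$, whereas ${\rm Im}\,c_1=\ell/8+1/2$.
\end{itemize}
Thus (\ref{sum}) is impossible, and the claim is proved.

By Lemma \ref{yau}, $X/G$ is a special manifold with restricted holonomy $\Sy_m$.
The homomorphism $h$ is injective by Theorem \ref{list}, so $h(G)\simeq\Gamma$.
Isomorphic finite subgroups of $\SO_3$ are conjugate, and Lemma \ref{quot} shows
that the holonomy group is $\Sy_m\cdot\widetilde\Gamma$.
\end{pf}

Collecting these results, we obtain our answer to (Q).

\begin{thm}\label{main}
Suppose that $n<16$ or that $n$ is not a multiple of 4. A subgroup of $\Or_n$ is
the holonomy group of a special manifold if and only if it is conjugate to a
group in Table 1 other than $G_2\times\Z_2$.

For $n=4m\ge16$ all groups in Table 1 occur, except possibly the groups
$\Sy_m\cdot\widetilde\Gamma$ for which $\Gamma$ is tetrahedral, is octahedral, or
has an element of order at least 5.
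\end{thm}

\begin{pf}
Theorems \ref{list} and \ref{g2} exclude all other groups. Compact manifolds with
holonomy $G_2$ and $\Spin_7$ are constructed in \cite{J}, and with holonomy $\Sy_m$
in \cite{B}. The rows with identity component $\SU_m$ were realized above.

A non--trivial finite subgroup of $\SO_3$ whose elements have order at most 4 is
tetrahedral, octahedral, or one of the six groups of Theorem \ref{dih}. This
proves the second statement. If $4m<16$, then $\Gamma$ has exponent at most 4,
while the tetrahedral and octahedral groups have exponents 6 and 12. So Theorem
\ref{dih} covers all remaining cases.
\end{pf}

Outside the multiples of 4, this gives the exact form of Berger's list for compact
manifolds with arbitrary fundamental group.

\begin{cor}
Let $n\ge3$ be not divisible by 4. The holonomy groups of the compact Riemannian
$n$--manifolds which have irreducible restricted holonomy and are not locally
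symmetric are exactly the following:
$$\SO_n,\ \ \Or_n;\qquad
\U_m,\ \ \U_m\rtimes\Z_2,\ \ \SU_m,\ \ \SU_m\rtimes\Z_2\quad(n=2m);\qquad
G_2\quad(n=7).$$
\end{cor}

\begin{pf}
By Berger's theorem (\cite{Be}, Chapter 10), either the manifold is special, and
Theorem \ref{main} applies, or its restricted holonomy is $\SO_n$ or $\U_m$.
Special manifolds are not locally symmetric, being Ricci--flat and not flat. The
normalizers of $\SO_n$ and $\U_m$ are $\Or_n$ and $\U_m\rtimes\Z_2$, so no further
groups can occur.

To realize $\SO_n$ and $\Or_n$, take an orientable, resp.\ non--orientable, compact
manifold with a metric which is round on one open set and flat on another. For
the unitary groups, note that $m$ is odd, so $\C P^m$ has an anti--holomorphic
isometric involution $j$ without fixed points. Perturb the Fubini--Study metric
inside a small ball and its image under $j$, so as to obtain a $j$--invariant
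K\"ahler metric whose holomorphic sectional curvature is not constant. This metric
agrees with the old one on an open set. Hence it has holonomy $\U_m$ and is not
locally symmetric. The quotient by $j$ has holonomy $\U_m\rtimes\Z_2$.
\end{pf}

{\bf Remark.} In dimension 16 the only group left undecided by Theorem \ref{main}
is $\Sy_4\times\Z_5$. It belongs to the family whose existence is posed as a
problem in \cite{MS}, and which we have not addressed. As for (Q'), our argument
says nothing when $m\equiv3\pmod4$, and we do not know whether every finite group
occurs for some such $m$.

\end{document}
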